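\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\p{\partial}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\ls{\lesssim}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cZ{\mathcal Z}
\def\cD{\mathcal D}
\def\ts{\tilde s}
\def\ap{{\rm ap}}
\newcommand{\w}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The null conditions and the sharp lifespan of small solutions to quadratic wave equations on $\mathbb R^2\times\mathbb T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
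\maketitle

\begin{abstract}
We study $\Box u=F(\p u,\p^2u)$ on $\R^2\times\T$ with a quadratic nonlinearity and smooth, compactly supported data of size $\ve$. Hou, Tao and Yin proved global existence for cubic nonlinearities under a partial null condition, which ignores the periodic direction, and left the general quadratic case open. We show that the partial null condition gives a lifespan $T_\ve\ge e^{c/\ve}$. The solution is global if the quadratic terms satisfy the full null condition and the cubic terms satisfy the partial one. For quasilinear equations that satisfy the partial condition but not the full one, generic small solutions blow up, and $\ve\log T_\ve$ converges to an explicit constant. The proofs use energy estimates on hyperboloids, two Burgers equations in the periodic variable, and a contact transformation that unfolds the singularity.

\smallskip\noindent
\textbf{Keywords.} Product space, partial null condition, global solution, lifespan, blowup.
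\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{QWE}
\left\{\begin{aligned}
&\Box u=F(\p u,\p^2u),\qquad (t,x,y)\in(0,\infty)\times\R^2\times\T,\\
&(u,\p_tu)(0,x,y)=\ve(f_0,f_1)(x,y).
\end{aligned}\right.
\end{equation}
Here $\T=\R/2\pi\mathbb Z$, $\Box=\p_t^2-\Delta_x-\p_y^2$ and $\p=(\p_0,\dots,\p_3)=(\p_t,\p_{x_1},\p_{x_2},\p_y)$. The data $f_0,f_1\in C_0^\infty(\R^2\times\T)$ are real. The function $F$ is smooth and vanishes to second order at the origin, and $F_2,F_3$ denote its quadratic and cubic Taylor terms. The lifespan $T_\ve$ is the supremum of those $T$ for which \eqref{QWE} has a smooth solution on $0\le t<T$.

\begin{definition}
We say that $F_k$ satisfies the \emph{full null condition} if $F_k(\lambda\zeta,\lambda'\zeta\otimes\zeta)=0$ for all $\lambda,\lambda'\in\R$ and all $\zeta\in\R^4$ with $\zeta_0^2=\zeta_1^2+\zeta_2^2+\zeta_3^2$. It satisfies the \emph{partial null condition} of \cite{HTY1} if this holds for those null $\zeta$ with $\zeta_3=0$.
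\end{definition}

The sharp lifespan will be found in the quasilinear case
\begin{equation}\label{quasi}
F=h^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u,\qquad h^{\alpha\beta}(p)=h^{\beta\alpha}(p)=G^{\alpha\beta\gamma}p_\gamma+O(|p|^2).
\end{equation}
Write $G(\zeta)=G^{\alpha\beta\gamma}\zeta_\alpha\zeta_\beta\zeta_\gamma$. For $z\in\R^2$ and $\theta\in\T$ set
\begin{gather}
\zeta_\pm(z)=(\pm\w z,\mp z,1),\qquad c_\pm(z)=\pm\tfrac12G(\zeta_\pm(z)),\notag\\
\Psi_\pm(z,\theta)=\frac1{4\pi}\int_{\R^2}\big(f_1\pm\w z\p_yf_0\big)(x,\theta\pm z\cdot x)\,dx,\label{Psi}\\
\Lambda_\pm(z)=\max_{\theta}\,c_\pm(z)\p_\theta^2\Psi_\pm(z,\theta),\qquad
\Lambda=\max_{\pm,z}\Lambda_\pm(z),\qquad \tau_*=\frac1\Lambda\in(0,\infty].\notag
\end{gather}
The functions $\p_\theta^2\Psi_\pm$ have mean zero in $\theta$ and decay rapidly in $z$, so $\Lambda$ is finite and nonnegative.

Our results are the following.

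\begin{theorem}\label{thm1}
For all sufficiently small $\ve>0$:

$(A_1)$ If $F_2$ satisfies the partial null condition, then $T_\ve\ge e^{c/\ve}$ for a constant $c>0$.

$(A_2)$ If $F_2$ satisfies the full null condition and $F_3$ satisfies the partial null condition, then $T_\ve=\infty$, and
$|\p u|+|\p^2u|\le C\ve\w t^{-1/2}$, $|\p_yu|\le C\ve\w t^{-1}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $F$ have the form \eqref{quasi}, and let $F_2$ satisfy the partial null condition.

$(B_1)$ For all data, $\liminf_{\ve\to0}\ve\log T_\ve\ge\tau_*$.

$(B_2)$ Suppose that $\tau_*<\infty$ and that
\begin{equation}\label{generic}
\text{there is no $z\in\R^2$ with }\Lambda_+(z)=\Lambda_-(z)=\Lambda.
\end{equation}
Then $T_\ve<\infty$ for all small $\ve$, and $\lim_{\ve\to0}\ve\log T_\ve=\tau_*$.

$(B_3)$ One has $\tau_*<\infty$ if and only if $F_2$ violates the full null condition and $(f_0,f_1)$ depends on $y$. Among such data, \eqref{generic} holds on an open dense set.
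\end{theorem}

\begin{corollary}\label{cor}
Let $F$ have the form \eqref{quasi}, and let $F_2$ and $F_3$ satisfy the partial null condition. Then \eqref{QWE} is globally solvable for every $(f_0,f_1)$ and all sufficiently small $\ve$ if and only if $F_2$ satisfies the full null condition.
\end{corollary}

\begin{remark}
In \cite[Remark 1.7]{HTY2} it is left open whether the partial null condition gives global solutions for general quadratic nonlinearities on $\R^2\times\T$. It does not. Consider
\[
\Box u=\p_yu\,\p_y^2u,\qquad f_0=0,\qquad f_1=-\chi(x)\big(\cos y+\tfrac14\cos2y\big),
\]
where $0\le\chi\in C_0^\infty(\R^2)$ and $\int\chi=1$. The partial null conditions hold, and $c_\pm=\pm\frac12$. Since $\cos y+\cos2y$ has range $[-\frac98,2]$, we get $\max\Lambda_+=\frac1{4\pi}$ and $\max\Lambda_-=\frac9{64\pi}$. Hence $\ve\log T_\ve\to4\pi$. In particular, the order of the bound in $(A_1)$ is optimal.
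\end{remark}

\begin{remark}
For data independent of $y$, \eqref{quasi} is an equation in two space dimensions, and the partial null conditions for $F_2$ and $F_3$ are Alinhac's first and second null conditions. If either fails, small solutions blow up under a generic condition on the data \cite{Al99,Al01}. So neither hypothesis in $(A_2)$ can be dropped.
\end{remark}

\begin{remark}
Condition \eqref{generic} says that the two families of waves travelling around $\T$ do not break first along the same ray. No uniqueness or nondegeneracy of the maximum is required. We have not proved blowup when \eqref{generic} fails. For such data we obtain $(B_1)$ and the growth of $\p^2u$ described in Remark \ref{rem:growth}.
\end{remark}

Wave equations on product spaces are models for waveguides and for Kaluza--Klein theory. Huneau and Stingo \cite{HS} proved global existence for a quasilinear system on $\R^3\times\T$. Hou, Tao and Yin \cite{HTY1} showed that the partial null condition suffices for quadratic equations on $\R^3\times\T$ and for cubic equations on $\R^2\times\T$. The results closest to ours are in their two sequels. The paper \cite{HTY2} treats quadratic terms built from $Q_0(f,g)=\p_tf\p_tg-\nabla_{x,y}f\cdot\nabla_{x,y}g$, and \cite{HTY3} treats those built from $Q_{\alpha\beta}(f,g)=\p_\alpha f\p_\beta g-\p_\beta f\p_\alpha g$ with $\alpha,\beta\le2$. All these forms satisfy the full null condition, so there is no conflict with Theorem \ref{thm2}. Statement $(A_2)$ covers every full null form, including $\p_1^2u\,\p_yu-\p_1\p_yu\,\p_1u$, which is in neither class. On the other hand, \cite{HTY1,HTY2,HTY3} allow decaying data without compact support, and \cite{HTY2,HTY3} allow systems. We treat neither here.

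We now describe the proofs. The $n$-th Fourier mode in $y$ solves a Klein--Gordon equation of mass $|n|$ in $\R^2$. These masses are resonant, and mass resonance is a known obstruction for quadratic systems in two dimensions \cite{DFX}. Here the resonant interactions of all the modes can be summed. With $s=\sqrt{t^2-|x|^2}$ and $z=x/s$, the non-zero modes satisfy
\[
\p_yu\approx\frac\ve s\sum_\pm V^\pm(\sigma,z,y\pm s),\qquad \p_\sigma V^\pm=c_\pm(z)V^\pm\p_\theta V^\pm,\qquad\sigma\approx\ve\log s,
\]
up to a phase shift produced by the zero mode. The number $\tau_*$ is the breaking time of these Burgers equations, in analogy with the John--H\"ormander bound on $\R^3$ \cite{John,Hor}. The coefficients $c_\pm$ vanish exactly under the full null condition.

To follow this approximation we use the hyperboloidal method \cite{Kl,Hor,LM}, the conformal energy on hyperboloids \cite{MH,Ma}, and a normal form in the spirit of \cite{Sh}. This controls the solution until the Jacobian of the Burgers flow equals $\ve^5$.

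To reach an actual singularity, we shift a null coordinate by a constant multiple of the corresponding derivative of $u$. Grava, Klein and Eggers \cite{GKE} used a transformation of this type in their numerical and asymptotic study of the dispersionless KP equation. Unfolding a singularity by a change of variables goes back to Alinhac \cite{Al99}. Allowing the top energy to grow like a power of the inverse Jacobian, and then descending to lower orders, is an idea of Christodoulou \cite{Ch}. In our variables the unknown solves a single scalar equation, and the energy estimate loses no derivatives.

\medskip\noindent
Notations:
\begin{itemize}
\item $\w z=(1+|z|^2)^{1/2}$. Repeated indices are summed. $A\ls B$ means $A\le CB$ with $C$ independent of $\ve$.
\item $P_0$ is the mean value in $y$, and $P_{\ne0}={\rm Id}-P_0$. On functions of mean zero, $\p_y^{-1}$ is the primitive of mean zero.
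\item $F(u)$ stands for $F(\p u,\p^2u)$, and $B(\vp,v)=F_2(\vp+v)-F_2(\vp)-F_2(v)$.
\item $L_i=x_i\p_t+t\p_i$ for $i=1,2$. $Z^I$ is a product, in any order, of $|I|$ of the fields $\p_0,\dots,\p_3,L_1,L_2$. These fields commute with $\Box$ and $P_0$.
\end{itemize}

\section{Preliminaries}\label{sect2}

From now on $F_2$ satisfies the partial null condition. We translate time so that the data are given at $t=s_0\ge2$ and are supported in $|x|\le s_0-1$. All functions in Sections \ref{sect2}--\ref{sect5} are then supported in $\{|x|\le t-1\}$, where
\[
s\le t\le s^2 .
\]
Let $H_s$ be a level set of $s$, and let $\|\cdot\|$ be the norm of $L^2(H_s,dxdy)$. The local theory \cite{Hor,LM} gives the solution up to $H_{s_0}$. There $u=\ve u_L+O(\ve^2)$ with all derivatives, where $u_L$ is the free wave with data $(f_0,f_1)$. It also continues the solution for as long as the a priori bounds below hold.

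\subsection{Null forms on hyperboloids}

Put $\bar\p=(L_1/t,L_2/t,\p_y)$ and $Dw=(\frac st\p_tw,\bar\p w)$. Define
\begin{gather*}
|w|_k=\sum_{|I|\le k}|DZ^Iw|,\qquad |w|'_k=\sum_{|I|\le k}\Big(\frac{s^2}{t^2}|\p Z^Iw|+|\bar\p Z^Iw|\Big),\\
\|w\|_k=\big\||w|_k\big\|,\qquad\|w\|_k'=\big\||w|'_k\big\|,\qquad[w]_k=\sup_{H_s}t|w|_k .
\end{gather*}
With $\omega=(1,-x/t,0)$ we have
\begin{equation}\label{frame}
\p_\alpha w=\omega_\alpha\p_tw+O(|\bar\p w|),\qquad|\p w|\ls\tfrac ts|Dw|,\qquad|w|_k'\ls|w|_k .
\end{equation}
For functions of $(t,x)$ one has $\sup_{H_s}t|f|\ls\sum_{|I|\le2}\|L^If\|$, see \cite[Lemma 7.6.1]{Hor}. We combine this with $H^1(\T)\subset L^\infty(\T)$ and the identities $L_j\frac st=-\frac{x_j}t\frac st$ and $[L_j,\bar\p_i]=-\frac{x_i}t\bar\p_j$ to get
\begin{equation}\label{sob}
[w]_k\ls\|w\|_{k+3}.
\end{equation}
Substituting $\p_i=t^{-1}L_i-\frac{x_i}t\p_t$ gives, as in \cite{KS},
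\begin{equation}\label{KS}
(\p_t^2-\Delta_x)w=\frac{s^2}{t^2}\p_t^2w+O\Big(t^{-1}\sum_{|I|\le1}|\p Z^Iw|\Big),\qquad
|\p\vp|_0'\ls|\Box\vp|+s^{-1}|\vp|_1\quad\text{if }\p_y\vp=0 .
\end{equation}

Consider a constant coefficient multilinear form $\cN(w_1,\dots,w_r)$ in $\p^{i_1}w_1,\dots,\p^{i_r}w_r$, where $i_j\in\{1,2\}$. We call it a partial null form if its symbol vanishes when all frequencies equal one null covector with $\zeta_3=0$.

\begin{lemma}\label{lem:null}
For a partial null form $\cN$, the expression $Z^I\cN(w_1,\dots,w_r)$ equals the terms given by the Leibniz rule, plus partial null forms of the same type in $Z^{J_j}w_j$ with $\sum|J_j|<|I|$. Moreover,
\begin{equation}\label{null}
|\cN(w_1,\dots,w_r)|\ls\Big(\frac ts\Big)^{r-1}\sum_j|\p^{i_j-1}w_j|_0'\prod_{l\ne j}|w_l|_{i_l-1}.
\end{equation}
\end{lemma}
\begin{proof}
The first statement holds because the Lorentz group in $(t,x)$ preserves the set of null covectors with $\zeta_3=0$. By \eqref{frame}, $\p^iw=\omega^{\otimes i}\p_t^iw+O(|\bar\p\p^{i-1}w|)$. The symbol at $\omega$ is $O(1-|x|/t)=O(s^2/t^2)$. This gives \eqref{null}.
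\end{proof}

We say that a factor $\p^iZ^Jw$, $i\in\{1,2\}$, has \emph{order} $|J|+i-1$. A factor of order $k$ is bounded by $C\frac ts|w|_k\le Cs^{-1}[w]_k$. Let $\mathcal P$ be a bilinear partial null form, or any product of $r\ge3$ factors, with orders $k_1,\dots,k_r$. Then \eqref{null} and $t\le s^2$ give
\begin{equation}\label{prod}
\|\mathcal P\|\ls s^{-1}[w_1]_{k_1}\cdots[w_{r-1}]_{k_{r-1}}\|w_r\|_{k_r}.
\end{equation}
For trilinear partial null forms, and for $r\ge4$, the factor $s^{-1}$ can be replaced by $s^{-2}$. By Taylor's formula, $Z^IF(u)$ is a sum of such terms. Those with $r\ge3$ may carry bounded coefficients.

\subsection{A normal form for the non-zero modes}

In the coordinates $(s,z,y)$, where $z=x/s$, we have $t=s\w z$, $\p_s=\w z\p_t+z\cdot\p_x$, $L_i=\w z\p_{z_i}$ and $d(y\pm s)=\zeta_\pm(z)$. Also
\begin{equation}\label{box}
\Box=\p_s^2+\frac2s\p_s-\p_y^2-\frac1{s^2}\Delta_H,\qquad\Delta_H=(\delta_{ij}+z_iz_j)\p_{z_i}\p_{z_j}+2z\cdot\p_z .
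\end{equation}
Given a loss factor $\ell=\ell(s,\ve)\ge1$, we write $f=\cO(\varrho)$ if for all $\beta$ and $k$ there is $C$ such that
\[
|\p_{s,z,y}^\beta f|\le C\ell^C\w z^{-k}\varrho(s).
\]
The fields $Z$ and $\p_{s,z,y}$ are combinations of each other with coefficients of polynomial growth in $z$. So the $Z$'s define the same class, and $f=\cO(\varrho)$ implies $\|Z^If\|\ls\ell^Cs\varrho$.

\begin{lemma}\label{lem:nf}
Let $P_0v=0$, $v=\cO(\varrho)$ and $(\p_s^2-\p_y^2)v=\cO(\varrho/s)$. Put $v_\pm=\frac12(\p_y\pm\p_s)v$. Then there is $q=q[v]=\cO(\varrho^2)$ such that
\[
F_2(v)=\sum_\pm F_2\big(\zeta_\pm v_\pm,\ \zeta_\pm\otimes\zeta_\pm\,\p_yv_\pm\big)+\Box q+\cO(\varrho^2/s).
\]
\end{lemma}
\begin{proof}
We have $(\p_s\mp\p_y)v_\pm=\cO(\varrho/s)$. Hence
\begin{equation}\label{dv}
\p^iv=\sum_\pm\zeta_\pm^{\otimes i}\,\p_y^{i-1}v_\pm+\cO(\varrho/s),\qquad i=1,2.
\end{equation}
Inserting this in $F_2$ gives the stated sum, an error $\cO(\varrho^2/s)$, and mixed terms $\sum_{i,j=0}^1b_{ij}(z)\p_y^iv_+\p_y^jv_-$. The $b_{ij}$ grow polynomially. Take $q=-\frac14\sum b_{ij}\p_y^{i-1}v_+\,\p_y^{j-1}v_-$. Then $(\p_s-\p_y)(\p_s+\p_y)q$ equals the mixed terms up to $\cO(\varrho^2/s)$. By \eqref{box}, so does $\Box q$.
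\end{proof}

\section{Energy estimates}\label{sect3}

Let $h^{\alpha\beta}$ be the symmetrized derivative of $F$ with respect to $\p^2_{\alpha\beta}u$, evaluated at $u$. Put $\iota=1$ in general, and $\iota=0$ in the case \eqref{quasi}.

\begin{lemma}\label{lem:en}
Suppose that $[u]_\iota$ is small and $\Box w-h^{\alpha\beta}\p^2_{\alpha\beta}w=f$. Then there is an energy $\cE(s)\approx\|Dw\|$ with
\[
\cE'\ls s^{-1}[u]_{\iota+1}\cE+\|f\|.
\]
\end{lemma}
\begin{proof}
Multiply the equation by $\p_tw$ and integrate between two hyperboloids. Here $dtdxdy=\frac st\,dsdxdy$. The flux density on $H_s$ is
\[
\tfrac12|Dw|^2-h^{\alpha\beta}\omega_\alpha\p_\beta w\p_tw+\tfrac12h^{\alpha\beta}\p_\alpha w\p_\beta w .
\]
The interior terms are $f\p_tw$, $\p_\alpha h^{\alpha\beta}\p_\beta w\p_tw$ and $\frac12\p_th^{\alpha\beta}\p_\alpha w\p_\beta w$, up to signs. Apply the proof of Lemma \ref{lem:null} to the linear part of $h$, and use $(t/s)^2|u|_\iota\le[u]_\iota$ for the rest. This gives
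\[
|h^{\alpha\beta}\omega_\alpha\omega_\beta|+\tfrac st|h|\ls|u|_\iota,\qquad
|(\p_th^{\alpha\beta})\omega_\alpha\omega_\beta|+\tfrac st|\p h|+|\bar\p h|\ls|u|_{\iota+1}.
\]
By \eqref{frame}, the terms with $h$ in the flux are $O((t/s)^2|u|_\iota|Dw|^2)=O([u]_\iota|Dw|^2)$. The interior terms with $\p h$, multiplied by $s/t$, are $O(\frac ts|u|_{\iota+1}|Dw|^2)$. Let $\cE^2$ be the integral of the flux density.
\end{proof}

\begin{lemma}\label{lem:high}
Let $\Box u=F(u)+R$ on an interval $[s_0,s_*]$. Suppose that $\|u\|_k(s_0)+\sum_{|I|\le k}\int\|Z^IR\|ds\ls_k\ve$ for all $k$. Suppose also that
\begin{equation}\label{boot}
\|u\|_8\le\ve_1,
\end{equation}
where $\ve_1\ge\ve$ is small. Then $\|u\|_k\le C_k\ve s^{C_k\ve_1}$ for all $k$, with $C_k$ independent of $\ve$ and $\ve_1$.
\end{lemma}
\begin{proof}
Let $k\ge8$ and $|I|\le k$. The function $\Box Z^Iu-h^{\alpha\beta}\p^2_{\alpha\beta}Z^Iu-Z^IR$ is a sum of terms covered by \eqref{prod}. Every factor has order at most $k$, and the two highest orders add up to at most $k+2$. We estimate the highest factor in $L^2$. Let $\cE_k$ be the sum of the energies of the $Z^Iu$.

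If $k=8$, the other factors have order at most $5$. So \eqref{sob} and Lemma \ref{lem:en} give $\cE_8'\ls\ve_1s^{-1}\cE_8+\sum\|Z^IR\|$.

If $k\ge9$, a factor of order $k$ is accompanied only by factors of order at most $2$. In all other terms, every factor but the highest has order at most $k-4$. Hence
\[
\cE_k'\ls\ve_1s^{-1}\cE_k+s^{-1}\big(\|u\|_{k-1}^2+\|u\|_{k-1}^{k+3}\big)+\sum_{|I|\le k}\|Z^IR\|.
\]
The lemma follows by Gronwall's inequality, induction on $k$, and $\ve\log s\le s^{\ve_1}$.
\end{proof}

\begin{corollary}\label{cor:almost}
There is $c>0$ such that, for small $\ve$, the solution of \eqref{QWE} exists for $s\le e^{c/\ve}$. There it satisfies $\|u\|_k\ls_k\ve$ for all $k$.
\end{corollary}
\begin{proof}
Take $\ve_1=2eC_8\ve$. While $C_8\ve_1\log s\le1$, Lemma \ref{lem:high} improves \eqref{boot} by a factor $2$.
\end{proof}

The next lemma is a form of the conformal energy estimate of \cite{MH,Ma}.

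\begin{lemma}\label{lem:conf}
Let $\p_y\vp=0$ and $|\vp|+|\p\vp|\ls\ve$ on $H_{s_0}$. If $\|\Box\vp\|\le bs^{-p}$ with $1\le p\le\frac74$, then
\[
\|\vp\|_0'\ls\ve s^{-3/4}+bs^{1-p}.
\]
\end{lemma}
\begin{proof}
In the coordinates $(s,x)$ the partial derivatives are $\bar\p_0=\frac st\p_t$ and $\bar\p_1,\bar\p_2$. Put $Y=s\bar\p_0\vp+2x\cdot\bar\p\vp+\vp$. Then $s\Box\vp=\bar\p_0Y-s\sum_{i=1}^2\bar\p_i^2\vp$. Multiplying by $Y$ and integrating gives
\[
\tfrac12\tfrac d{ds}\mathcal X^2=\int sY\,\Box\vp,\qquad\mathcal X^2=\|Y\|^2+s^2\|\bar\p\vp\|^2 .
\]
So $\mathcal X\ls\ve+bs^{2-p}$. Next, $\|\frac st\vp\|$ is the norm of $s\vp$ in $L^2(\w z^{-2}dzdy)$, and $\p_s(s\vp)=Y-x\cdot\bar\p\vp$. Thus $\frac d{ds}\|\frac st\vp\|\ls\mathcal X/s$, and $\|\frac st\vp\|\ls\ve\log s+bs^{2-p}$. Finally, $s|\vp|_0'\ls|Y|+s|\bar\p\vp|+\frac st|\vp|$.
\end{proof}

\section{The estimates of the zero mode and the non-zero modes}\label{sect4}

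In this section $u$ solves \eqref{QWE} and satisfies \eqref{boot}. We put $\vp=P_0u$, $v=P_{\ne0}u$ and $\ell=s^{\ve_1}$.

\begin{lemma}\label{lem:KG}
One has $v=\cO(\ve s^{-1})$, $F(u)-F(\vp)=\cO(\ve^2s^{-2})$ and $(\p_s^2-\p_y^2)v=\cO(\ve s^{-2})$.
\end{lemma}
\begin{proof}
Let $M_k(t,x)=\sum_{|I|\le k}\sup_y|Z^Iv|$. Poincar\'e's inequality on $\T$, \eqref{sob} and Lemma \ref{lem:high} give $M_k\ls\ve\ell^C/t$. Each term of $F(u)-F(\vp)$ contains a derivative of $v$ and at least one more factor. So $|Z^I(F(u)-F(\vp))|\ls\ve\ell^Cs^{-1}M_{|I|+2}$. Now
\[
\p_y^2v=(\p_t^2-\Delta_x)v-P_{\ne0}\big(F(u)-F(\vp)\big).
\]
By \eqref{KS}, Poincar\'e's inequality and $1/s\le s/t=\w z^{-1}$, we get $M_k\ls\ell^C\w z^{-1}M_{k+2}$. Iteration proves the first claim. The second follows from it, and the third from \eqref{box}.
\end{proof}

\begin{lemma}\label{lem:low}
Assume the hypotheses of $(A_2)$, and let $\ve_1=M\ve$. If $\ve$ is small in terms of $M$, then $\|u\|_8\le C'\ve$ with $C'$ independent of $M$.
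\end{lemma}
\begin{proof}
Only finitely many powers $\ell^C$ occur below. For small $\ve$ they are all bounded by $s^\delta$, where $\delta=2^{-12}$. Let $q=q[v]=\cO(\ve^2s^{-2})$ be given by Lemma \ref{lem:nf}, and put $\psi=\vp-P_0q$. The full null condition removes the sum over $\pm$ in that lemma. Terms of degree at least three that contain $v$ are $\cO(\ve^3s^{-3})$. Since $P_0B(\psi,v)=0$, we obtain
\begin{equation}\label{nfeq}
\Box(u-q)=F(\psi)+B(\psi,v)+\cO(\ve^2s^{-3}),\qquad\Box\psi=F(\psi)+\cO(\ve^2s^{-3}).
\end{equation}
Also $\|\psi\|_k\ls\ve\ell^C$, $[\psi]_1\ls\ve_1$ and $\|\Box Z^I\psi\|\ls\ve^2\ell^Cs^{-1}$.

Let $|I|\le k\le9$. The cubic and higher terms of $Z^IF(\psi)$ have norm $O(\ve^3s^{\delta-2})$, by the improved form of \eqref{prod}. For the quadratic terms we use \eqref{null}, with the primed factor in $L^2$. If that factor carries two derivatives, \eqref{KS} bounds its norm by $C\ve\ell^Cs^{-1}$. If it carries one derivative and has order $k$, the other factor has order at most $1$. Therefore, with $\|\psi\|'_{-1}=0$,
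\begin{equation}\label{Fpsi}
\|Z^IF(\psi)\|+\|\Box Z^I\psi\|\ls\ve_1s^{-1}\|\psi\|'_k+\ve s^{\delta-1}\|\psi\|_{k-1}'+\ve^2s^{\delta-2}.
\end{equation}
Put $p_k=\frac12+2^{-k-2}$. We claim that $\|\psi\|_k'\ls\ve s^{-p_k}$ for $k\le9$. Suppose that this is known for $k-1$, and let $A=\sup s^{p_k}\|\psi\|'_k$ over the interval under consideration. Since $p_{k-1}-p_k>\delta$, the right side of \eqref{Fpsi} is $O((\ve_1A+\ve^2)s^{-1-p_k})$. Lemma \ref{lem:conf} gives $A\ls\ve+\ve_1A$, which proves the claim.

For $|I|\le8$, Lemma \ref{lem:KG} gives
\[
|Z^IB(\psi,v)|\ls\w z^2|\psi|_9'\sum_{|J|\le10}|Z^Jv|\ls\ve s^{\delta-1}|\psi|'_9 .
\]
Hence $\|\Box Z^I(u-q)\|\ls\ve^2s^{-5/4}$ by \eqref{nfeq} and \eqref{Fpsi}. The energy inequality for $\Box$ (Lemma \ref{lem:en} with $h=0$) and $\|q\|_8\ls\ve^2$ complete the proof.
\end{proof}

\section{The approximate solution}\label{sect5}

In Sections \ref{sect5} and \ref{sect6}, $F$ has the form \eqref{quasi}. Fix a finite $\tau$, with $\tau>\tau_*$ if $\tau_*<\infty$. Put
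\[
s_1=\exp(\ve^{-1/2}),\qquad\sigma=\ve\log(s/s_1).
\]
Note that $1/s_1$ is smaller than every power of $\ve$. Corollary \ref{cor:almost} and Lemma \ref{lem:KG} apply for $s\le s_1+1$, with $\ell=1$.

\subsection{The profiles and the zero mode}

With $v=P_{\ne0}u$, define functions $V_1^\pm$ on $\R^2\times\T$ by
\[
V_1^\pm(z,y\pm s_1)=\frac{s_1}{\ve}\,v_\pm(s_1,z,y).
\]

\begin{lemma}\label{lem:profile}
The $V_1^\pm$ have mean zero in $\theta$ and are bounded in the Schwartz class of $\R^2\times\T$. As $\ve\to0$, they converge in that class to $\p_\theta\Psi_\pm(z,\theta\mp s_0\w z)$. In particular,
\[
\Lambda_\ve:=\max_{\pm,z,\theta}c_\pm\p_\theta V_1^\pm\longrightarrow\Lambda .
\]
\end{lemma}
\begin{proof}
Boundedness follows from Lemma \ref{lem:KG}. By compactness, it suffices to prove convergence of each Fourier coefficient at each $z$. We have $\|\Box Z^Iu\|\ls\ve^2/s$, so $\|u-\ve u_L\|_k(s_1)\ls\ve^2\log s_1=\ve^{3/2}$. By \eqref{sob} we may replace $u$ by $\ve u_L$.

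Let $\hat f_{j,n}(k)$ be the Fourier transform in $x$ of the $n$-th Fourier coefficient of $f_j$. For $n\neq0$, the $n$-th coefficient of $u_L$ is
\[
\frac1{8\pi^2}\sum_\pm\int e^{ik\cdot x\pm i(t-s_0)\varpi}\Big(\hat f_{0,n}\pm\frac{\hat f_{1,n}}{i\varpi}\Big)dk,\qquad\varpi=(n^2+|k|^2)^{1/2}.
\]
The phase $k\cdot x\pm t\varpi$ is stationary at $k=\mp|n|z$. There $\varpi=|n|\w z$, the phase equals $\pm|n|s$, and the Hessian has signature $\pm2$ and determinant $(s/\varpi)^2$. For fixed $z$, the method of stationary phase gives
\[
\frac1{4\pi s}\sum_\pm e^{\pm in(s-s_0\w z)}\big(\hat f_{1,n}\pm in\w z\hat f_{0,n}\big)(\mp nz)+O(s^{-2}),
\]
and the corresponding formula for the $s$-derivative. By \eqref{Psi}, the $n$-th coefficient of $\Psi_\pm$ is $\frac1{4\pi}(\hat f_{1,n}\pm in\w z\hat f_{0,n})(\mp nz)$.
\end{proof}

Let $\chi(s)$ be a translate of a fixed cutoff, equal to $1$ for $s\le s_1$ and to $0$ for $s\ge s_1+1$. Let $\bar u(t,x)$ solve
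\[
\Box\bar u=F(\bar u)+R,\qquad R=\chi\big(P_0F(u)-F(P_0u)\big),\qquad\bar u=P_0u\ \text{ for }s\le s_1 .
\]

\begin{lemma}\label{lem:ubar}
For small $\ve$, $\bar u$ exists for $\sigma\le\tau$. For all $k$ and $I$ it satisfies
\[
\|\bar u\|_k\ls\ve,\qquad|\p Z^I\bar u|\ls\ve s^{-1},\qquad|\p^2Z^I\bar u|\ls\ve\w z^2s^{-2}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:KG}, $R=\cO(\ve^2s^{-2})$, so $\int\|Z^IR\|ds\ls\ve^{3/2}$. Assume that $\|\bar u\|_8\le M\ve$. With constants depending on $M$ and $\tau$, Lemma \ref{lem:high} gives $\|\bar u\|_k\ls\ve$. Hence $\|\Box Z^I\bar u\|\ls\ve^2/s$, and Lemma \ref{lem:conf} gives $\|\bar u\|_k'\ls\ve s^{-3/4}+\ve^2$. We return to \eqref{null}, and use \eqref{prod} for the higher terms, to get
\[
\|\Box Z^I\bar u\|\ls\ve^2s^{-7/4}+\ve^3s^{-1}+\|Z^IR\|.
\]
The energy inequality yields $\|\bar u\|_8\le C'\ve+O(\ve^{3/2})$, with $C'$ independent of $M$. This closes the assumption for $M=2C'$. The pointwise bounds follow from \eqref{sob} and \eqref{KS}.
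\end{proof}

\subsection{The Burgers approximation and its stability}

Put $m(s)=1-\Lambda_\ve\sigma$. Let $s_2$ be the first $s\ge s_1$ at which $m=\ve^5$ or $\sigma=\tau$. Then
\begin{equation}\label{s2}
\ve\log s_2\to\min(\tau,\tau_*),\qquad\int_{s_1}^{s_2}\frac{\ve\,ds}{ms}\ls\log\frac1\ve .
\end{equation}
From now on $\ell=1/\ve$ in the notation $\cO$.

Let $k_\pm(s,z)=\pm\frac12G^{\alpha\beta\gamma}\zeta_{\pm\alpha}\zeta_{\pm\beta}\p_\gamma\bar u$. On $[s_1,s_2]$ we solve
\begin{equation}\label{burg}
\p_sV^\pm=\Big(\frac\ve sc_\pm V^\pm+k_\pm\Big)\p_\theta V^\pm,\qquad V^\pm|_{s=s_1}=V_1^\pm .
\end{equation}
The solution has mean zero in $\theta$, and is given by
\begin{equation}\label{char}
V^\pm(s,z,\theta)=V_1^\pm(z,\vartheta),\qquad\theta=\vartheta-\sigma c_\pm V_1^\pm(z,\vartheta)-\int_{s_1}^sk_\pm\,ds'.
\end{equation}
Here $\p\theta/\p\vartheta\ge m\ge\ve^5$. By Lemma \ref{lem:ubar}, the last integral is $O(1)$, $k_\pm=O(\ve/s)$ and $\p_sk_\pm=O(\ve/s^2)$. These bounds hold with all derivatives, up to powers of $\w z$. Differentiating \eqref{char}, we find for every $k$
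\begin{equation}\label{Vbd}
\p_s^jV^\pm=\cO(s^{-j})\quad(j=0,1,2),\qquad|V^\pm|+m|\p_{z,\theta}V^\pm|\ls\w z^{-k}.
\end{equation}
Define
\[
v_\ap=\frac\ve s\sum_\pm(\p_\theta^{-1}V^\pm)(s,z,y\pm s),\qquad
u_\ap=\bar u+\chi v+(1-\chi)\big(v_\ap+q[v_\ap]\big).
\]
Lemma \ref{lem:nf} applies to $v_\ap$ with $\varrho=1/s$. Note that $u_\ap=u$ for $s\le s_1$.

\begin{lemma}\label{lem:res}
Let $R_\ap=\Box u_\ap-F(u_\ap)$. On $[s_1,s_2]$,
\[
[u_\ap]_0\ls\ve,\qquad[u_\ap]_1\ls\frac\ve m,\qquad[u_\ap]_k\ls\ve^{-C_k},\qquad\int_{s_1}^{s_2}\|Z^IR_\ap\|ds\ls\frac{\ve^{-C_I}}{s_1}.
\]
\end{lemma}
\begin{proof}
We have $(v_\ap)_\pm=\frac\ve sV^\pm+\cO(s^{-2})$. From \eqref{box}, \eqref{Vbd}, Lemma \ref{lem:nf}, \eqref{dv} and Lemma \ref{lem:ubar} we get, modulo $\cO(s^{-3})$,
\begin{gather*}
\Box v_\ap\equiv\frac\ve s\sum_\pm\pm2\p_sV^\pm,\qquad
B(\bar u,v_\ap)\equiv\frac\ve s\sum_\pm\pm2k_\pm\p_\theta V^\pm,\\
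F_2(v_\ap)\equiv\frac{\ve^2}{s^2}\sum_\pm\pm2c_\pm V^\pm\p_\theta V^\pm+\Box q[v_\ap].
\end{gather*}
For $s\ge s_1+1$ we also have $F(u_\ap)\equiv F(\bar u)+B(\bar u,v_\ap)+F_2(v_\ap)$. So \eqref{burg} gives $R_\ap=\cO(s^{-3})$ there.

At $s=s_1$ we have $v-v_\ap=0$ and $\p_s(v-v_\ap)=\cO(s^{-2})$. On $[s_1,s_1+1]$, $(\p_s^2-\p_y^2)(v-v_\ap)=\cO(s^{-2})$. By d'Alembert's formula, $v-v_\ap=\cO(s^{-2})$ on this interval, and therefore $R_\ap=\cO(s^{-2})$ there. This proves the last bound. The others follow from \eqref{dv}, \eqref{Vbd} and Lemma \ref{lem:ubar}.
\end{proof}

\begin{lemma}\label{lem:stab}
Fix $N\ge8$. For small $\ve$, the solution $u$ exists for $s\le s_2$, and $\|u-u_\ap\|_N\ls\ve^{-C}/s_1$.
\end{lemma}
\begin{proof}
The difference $w=u-u_\ap$ vanishes for $s\le s_1$ and solves
\[
\Box w-h^{\alpha\beta}(\p u)\p^2_{\alpha\beta}w=\big(h^{\alpha\beta}(\p u)-h^{\alpha\beta}(\p u_\ap)\big)\p^2_{\alpha\beta}u_\ap-R_\ap .
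\]
Assume that $\|w\|_N\le s_1^{-1/2}$. Then $[u]_0\ls\ve$ and $[u]_1\ls\ve/m$, so Lemma \ref{lem:en} applies with $\iota=0$.

Commute with $Z^I$, where $|I|\le k\le N$. Apart from $Z^IR_\ap$, the resulting source terms are covered by \eqref{prod}. Each contains a factor of $w$, every factor of $w$ has order at most $k$, and the orders add up to at most $k+1$. There are three cases.
\begin{itemize}
\item There is one factor of $w$, of order $k$. The other orders add up to at most $1$, so the norm is $O(\ve m^{-1}s^{-1}\|w\|_k)$.
\item There is one factor of $w$, of lower order. The norm is $O(\ve^{-C}s^{-1}\|w\|_{k-1})$.
\item There are several factors of $w$. All but the highest have order at most $N-3$, so the norm is $O(\ve^{-C}s_1^{-1/2}s^{-1}\|w\|_k)=O(\ve s^{-1}\|w\|_k)$.
\end{itemize}
Thus, with $\cE_k\approx\|w\|_k$ and $\cE_{-1}=0$,
\[
\cE_k'\ls\frac\ve{ms}\cE_k+\frac{\ve^{-C}}s\cE_{k-1}+\sum_{|I|\le k}\|Z^IR_\ap\|.
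\]
By \eqref{s2}, Lemma \ref{lem:res} and induction on $k$, we get $\cE_k\ls\ve^{-C_k}/s_1$. This improves the assumption.
\end{proof}

\begin{remark}\label{rem:growth}
If $\tau_*<\infty$, then $|\p_\theta V^\pm|\gtrsim\ve^{-5}$ at some point of $H_{s_2}$, for one of the signs. So $\sup_{H_{s_2}}t|\p^2u|\gtrsim\ve^{-4}$, whether or not \eqref{generic} holds.
\end{remark}

\section{The formation of a singularity}\label{sect6}

We now assume that $\tau_*<\infty$ and that \eqref{generic} holds. Then $m(s_2)=\ve^5$. Put
\[
S=s_2,\qquad a=\ve/S,\qquad\sigma_2=\sigma(s_2).
\]
We shall show that $T_\ve\le C_*S$ for a constant $C_*$ and all small $\ve$. Suppose that this fails, with $C_*$ so large that all points used below have $t<C_*S$. By local uniqueness, the smooth solution $u$ coincides with that of Section \ref{sect5} wherever both are defined.

\subsection{A contact transformation}

Choose a sign and a point $(z_\ve,\vartheta_\ve)$ at which $\Lambda_\ve$ is attained. The reflections $y\mapsto-y$ and $u\mapsto-u$ preserve our hypotheses. The first exchanges the two families, and the second changes the sign of $G$. So we may assume that the sign is $+$ and that $c_+(z_\ve)>0$. By Lemma \ref{lem:profile}, $z_\ve$ approaches the compact set $\{\Lambda_+=\Lambda\}$. By \eqref{generic}, there are $\rho,c>0$, independent of $\ve$, such that
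\begin{equation}\label{patch}
c_+(z)\ge c,\qquad1-\sigma_2c_-\p_\theta V_1^-\ge c\qquad\text{for }|z-z_\ve|\le2\rho .
\end{equation}

We use the coordinates $\xi=s+y$, $\eta=s-y$, $X=S(z-z_\ve)$, and denote their partial derivatives by $\nabla$. In this section Greek indices range over $\xi,\eta,1,2$, and $A,B$ range over $\eta,1,2$. The function $U=u/a$, with $U_\alpha=\nabla_\alpha U$, satisfies
\begin{equation}\label{Ueq}
g^{\alpha\beta}U_{\alpha\beta}+S^{-1}b^\alpha U_\alpha=0 .
\end{equation}
Here $g$ and $b$ are smooth functions of $(s/S,z,a\nabla U)$. For bounded $\nabla U$, \eqref{box} gives $g=g_0+O(a)$, where
\[
g_0^{\alpha\beta}\nabla_\alpha\nabla_\beta=4\nabla_\xi\nabla_\eta-(S/s)^2(\delta_{ij}+z_iz_j)\nabla_i\nabla_j .
\]
Since $d\xi=\zeta_+$, we also have
\begin{equation}\label{gxx}
g^{\xi\xi}=-h^{\alpha\beta}\zeta_{+\alpha}\zeta_{+\beta}=-2ac_+U_\xi+a\cdot(\text{a linear form in }U_A)+O(a^2),
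\end{equation}
where the middle expression is written in Cartesian components.

Fix $\kappa>0$, independent of $\ve$, with $\kappa\le\frac12\sigma_2c_+$ for $|z-z_\ve|\le2\rho$. Set
\begin{equation}\label{contact}
\tilde\xi=\xi+\kappa U_\xi,\qquad W=U+\tfrac\kappa2U_\xi^2,\qquad\ts=\tfrac12(\tilde\xi+\eta).
\end{equation}
From now on $\p$ denotes partial derivatives in $(\tilde\xi,\eta,X)$. We write $\p_\xi$ for $\p_{\tilde\xi}$ and $W_\alpha=\p_\alpha W$. Since $dW=U_\xi d\tilde\xi+U_\eta d\eta+U_jdX^j$, we have $W_\alpha=U_\alpha$ and $\xi=\tilde\xi-\kappa W_\xi$. The Jacobian is
\[
\mu=\frac{\p\xi}{\p\tilde\xi}=1-\kappa W_{\xi\xi}=\frac1{1+\kappa U_{\xi\xi}},
\]
and
\begin{equation}\label{chain}
\nabla_\alpha=\p_\alpha+\frac\kappa\mu W_{\xi\alpha}\p_\xi,\qquad U_{\alpha\beta}=W_{\alpha\beta}+\frac\kappa\mu W_{\xi\alpha}W_{\xi\beta}.
\end{equation}
Multiplying \eqref{Ueq} by $\mu$, we obtain an equation without singular coefficients:
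\begin{equation}\label{Weq}
g^{\xi\xi}W_{\xi\xi}+2g^{\xi A}W_{\xi A}+g^{AB}\big(\mu W_{AB}+\kappa W_{\xi A}W_{\xi B}\big)+S^{-1}\mu b^\alpha W_\alpha=0 .
\end{equation}
Let $\cZ=(\p_\xi,\p_\eta,S\p_1,S\p_2)$. Since $W_{j\alpha}=S^{-1}(S\p_j)W_\alpha$ and $a\le1/S$, equation \eqref{Weq} has the form
\begin{equation}\label{Weq2}
4W_{\xi\eta}=S^{-1}\cF(\ts/S,z,\p W,\cZ\p W).
\end{equation}
The function $\cF$ is smooth, with bounds on bounded sets that are uniform in $\ve$.

Let $N\ge8$ be an even integer, to be chosen in Lemma \ref{lem:close}.

\begin{lemma}\label{lem:init}
There is $\ts_0=S-O(1)$ with the following properties for small $\ve$. The change of variables \eqref{contact} is a diffeomorphism near $\{\ts=\ts_0,\ |z-z_\ve|\le2\rho\}$. On this set,
\[
|\cZ^J\p W|\le K_k\quad(|J|\le k\le N),\qquad0<\mu\le\tfrac52,\qquad\min_{z=z_\ve}\mu\ls\ve^5 .
\]
The constants $K_k$ do not depend on $\ve$ or $N$.
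\end{lemma}
\begin{proof}
Consider a strip $S-C\le s\le S$. Call a function negligible if its derivatives in $(\xi,\eta,z)$ up to order $N+2$ are $O(\ve^{-C}/s_1)$. We use Lemma \ref{lem:stab} at order $N+5$, together with \eqref{Vbd} and Lemma \ref{lem:ubar}. Up to negligible errors,
\[
U_\xi=V^+(S,z,\xi)+\beta(z),\qquad U_\eta=-V^-(S,z,-\eta)+\beta(z),\qquad U_j=\beta_j(z).
\]
Here $\beta=\p_s\bar u(S,z)/(2a)$ and $\beta_j=\p_{z_j}\bar u(S,z)/\ve$ have uniformly bounded derivatives. By \eqref{patch} and \eqref{char}, so does $V^-(S,\cdot)$. In particular $U_\xi$ is bounded, so $\ts_0$ and $C$ can be chosen with the set $\{\ts=\ts_0\}$ inside the strip.

First ignore the errors. By \eqref{char},
\[
\tilde\xi=\vartheta-(\sigma_2c_+-\kappa)V_1^+(z,\vartheta)+d(z),\qquad U_\xi=V_1^+(z,\vartheta)+\beta(z),
\]
where $d$ has uniformly bounded derivatives. Put $r=\sigma_2c_+\p_\vartheta V_1^+\le1-\ve^5$ and $\lambda=\kappa/(\sigma_2c_+)$. Then $\lambda\le\frac12$, $\lambda$ is bounded below, and
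\[
\frac{\p\tilde\xi}{\p\vartheta}=1-(1-\lambda)r\ge\lambda,\qquad\mu=\frac{1-r}{1-(1-\lambda)r}.
\]
So $\vartheta$, and hence $\p W$, has uniformly bounded derivatives in $(\tilde\xi,\eta,z)$. Moreover $\ve^5\ls\mu\le2$, and $\mu\ls\ve^5$ at $(z_\ve,\vartheta_\ve)$.

The map $\xi\mapsto\tilde\xi$ has derivative at least $\frac12$, and all its derivatives are $O(\ve^{-C})$. Restoring the errors therefore changes its inverse, and $\p W$, by $O(\ve^{-C}/s_1)$ in $C^{N}$.
\end{proof}

\subsection{Bootstrap assumptions and the decrease of the Jacobian}

Let $\Theta$ be a large constant. For $T\le\ts_0+\ve^3S$ define
\[
\cD(T)=\{\ts_0\le\ts\le T,\ |X|\le\rho S-\Theta(\ts-\ts_0)\}.
\]
Each slice of $\cD(T)$ is the product of $\T$ with a disc in $z$ of radius at least $\rho/2$. Let $M_k(\ts)$ be the maximum of the components of $\cZ^J\p W$, $|J|\le k$, on the slice, and let $\mu_*(\ts)$ be the minimum of $\mu$ there. Assume that \eqref{contact} continues as a diffeomorphism onto $\cD(T)$, and that
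\begin{equation}\label{boot2}
M_k\le K_k+1\quad(k\le N/2+1),\qquad0<\mu\le3 .
\end{equation}
By \eqref{Weq2}, the $W_{\xi A}$ and their $\cZ$-derivatives of order at most $2$ are then $O(1/S)$.

\begin{lemma}\label{lem:mu}
For small $\ve$ we have $\mu\le\frac{11}4$, and there is $c_0>0$, independent of $\ve$ and $N$, such that
\[
\mu_*(\ts')\le\mu_*(\ts)-c_0a(\ts'-\ts)\qquad\text{for }\ts_0\le\ts\le\ts'\le T .
\]
\end{lemma}
\begin{proof}
By \eqref{Weq2}, $\p_\eta\mu$ and $\p_\eta\cZ\mu$ are $O(1/S)$. So $\mu$ and $\cZ\mu$ vary by $O(\ve^3)$ along the $\eta$-lines in $\cD(T)$, which all start on the initial slice. This gives the upper bound for $\mu$.

On the initial slice, $\mu$ is positive and bounded in $C^2$ for $|z-z_\ve|\le2\rho$. By Taylor's formula, its derivatives along that slice are $O(\mu^{1/2})$ for $|z-z_\ve|\le\rho$. Together with $\p_\eta\mu=O(1/S)$, this shows that
\begin{equation}\label{glaeser}
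|\cZ\mu|\ls\ve^{3/2}\qquad\text{at all points of $\cD(T)$ where }\mu\le\ve^3 .
\end{equation}

Apply $\p_\xi$ to \eqref{Weq}. By \eqref{gxx}, $\p_\xi g^{\xi\xi}=-2ac_+W_{\xi\xi}+O(S^{-2})$, so the first term gives $-2ac_+W_{\xi\xi}^2+O(a|\cZ\mu|+S^{-2})$. The second gives $4\p_\eta W_{\xi\xi}+O(S^{-2})$. The term $\kappa g^{AB}W_{\xi A}W_{\xi B}$ gives $O(S^{-2})$. The remaining terms are $\mu$ times a function that is $O(1/S)$ together with its $\p_\xi$-derivative. Since $W_{\xi\xi}=(1-\mu)/\kappa$, we find
\[
\p_\eta\mu=-\frac{ac_+}{2\kappa}(1-\mu)^2+O\Big(\frac{\mu+|\cZ\mu|}S+\frac1{S^2}\Big).
\]
Where $\mu\le\ve^3$, \eqref{glaeser} shows that the error and $\p_X\mu$ are $O(\ve^{1/2}a)$.

Suppose that $\mu_*(\ts)\le\ve^3$. From a minimum point on the slice, move with velocity $2\p_\eta-\Theta\frac X{|X|}\cdot\p_X$, omitting the last term if $X=0$. This path initially stays in $\cD(T)$, and $\ts$ increases along it at unit rate. By \eqref{patch}, $\mu$ decreases at rate at least $c_0a$, with $c_0=c/(2\kappa)$. So the upper right derivative of the continuous function $\mu_*$ is at most $-c_0a$. Since $\mu_*(\ts_0)\ls\ve^5$, the condition $\mu_*\le\ve^3$ persists.
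\end{proof}

It follows that
\begin{equation}\label{ints}
\int_{\ts_0}^{\ts}\frac a{\mu_*}\,d\ts'\le\frac1{c_0}\log\frac1{\mu_*(\ts)},\qquad
\frac1S\int_{\ts_0}^{T}\mu_*^{-1/2}d\ts'\le\frac{2\mu_*(\ts_0)^{1/2}}{c_0\ve}\ls\ve^{3/2}.
\end{equation}

\subsection{The top order energy and the descent}

\begin{lemma}\label{lem:top}
There is an integer $p$, independent of $N$, such that $M_{N-2}\ls\mu_*^{-p}$ for small $\ve$.
\end{lemma}
\begin{proof}
The principal coefficients of the linearization of \eqref{Weq} are
\[
\cG^{\xi\xi}=g^{\xi\xi}-\kappa g^{AB}W_{AB}-\kappa S^{-1}b^\alpha W_\alpha,\qquad
\cG^{\xi A}=g^{\xi A}+\kappa g^{AB}W_{\xi B},\qquad\cG^{AB}=\mu g^{AB}.
\]
By \eqref{chain} and \eqref{Weq}, these are the components of $\mu g$ in the new coordinates. Note that $\cG^{\xi\eta}-2$, $\cG^{\xi\xi}$, $\cG^{\eta\eta}$, $\cG^{\xi j}$ and $\cG^{\eta j}$ are $O(1/S)$.

Let $\psi=\cZ^IW$ with $1\le|I|\le N$, and apply $\cZ^I$ to \eqref{Weq2}. Apart from $\cG^{\alpha\beta}\p^2_{\alpha\beta}\psi$, every term carries a factor $1/S$ and involves only $\cZ^J\p W$ with $|J|\le N$. At most one factor in each term has $|J|>N/2+1$. So \eqref{boot2} gives
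\begin{equation}\label{comm}
|\cG^{\alpha\beta}\p^2_{\alpha\beta}\psi|\ls S^{-1}\Big(1+\sum_{|J|\le N}|\cZ^J\p W|\Big).
\end{equation}
In the rest of the proof, only the constants coming from \eqref{comm}, from the initial energy and from Sobolev's inequality depend on $N$.

We return to the old coordinates. By \eqref{chain}, $|\nabla^2U|\ls1/\mu$, so $|\nabla g|\ls S^{-1}+a/\mu$. Applying $\nabla_\xi$ to \eqref{Ueq} gives
\[
|g^{\alpha\beta}\nabla_\alpha\nabla_\beta\tilde\xi|=\kappa|g^{\alpha\beta}\nabla_\alpha\nabla_\beta U_\xi|\ls(S^{-1}+a/\mu)/\mu .
\]
Since $\p_\xi\psi=\mu\nabla_\xi\psi$, it follows that
\begin{equation}\label{conj}
\mu g^{\alpha\beta}\nabla_\alpha\nabla_\beta\psi=\cG^{\alpha\beta}\p^2_{\alpha\beta}\psi+O\big((S^{-1}+a/\mu)\,\mu|\nabla\psi|\big).
\end{equation}
Let $\nabla_s=\nabla_\xi+\nabla_\eta$. Consider the vector field $\mathcal J$ whose value on a covector $\nu$ is
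\[
\mathcal J(\nu)=g(\nu,d\psi)\nabla_s\psi-\tfrac12\nu(\nabla_s)\,g(d\psi,d\psi).
\]
Its divergence in the old coordinates is $(g^{\alpha\beta}\nabla_\alpha\nabla_\beta\psi)\nabla_s\psi+O(|\nabla g||\nabla\psi|^2)$. If $\nu(\nabla_s)>0$, write $d\psi=\lambda\nu+\pi$ with $\pi(\nabla_s)=0$. Then
\begin{equation}\label{flux}
\mathcal J(\nu)=\tfrac12\nu(\nabla_s)\big(\lambda^2g(\nu,\nu)-g(\pi,\pi)\big),\qquad-g(\pi,\pi)\approx|\pi|^2 .
\end{equation}

The old volume element is $\mu$ times the new one. So the flux density through a slice is $e=\mathcal J(\nu)$, with $\nu=\mu\,d\ts$. The old components of $\nu$ are bounded, and
\[
\nu(\nabla_s)=\tfrac12(1+\mu+\kappa W_{\xi\eta})\approx1,\qquad g(\nu,\nu)=\mu\,\cG(d\ts,d\ts)\approx\mu .
\]
Thus $e\approx\mu\lambda^2+|\pi|^2$. The vector fields $\p_\alpha$ have bounded old components, and $\nu(\p_\alpha)=O(\mu)$. Therefore
\begin{equation}\label{coerc}
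\mu|\nabla\psi|^2+|\p\psi|^2\ls e\ls\mu^{-2}|\p\psi|^2 .
\end{equation}
The lateral boundary of $\cD(T)$ has outward conormal $n=\Theta\,d\ts+d|X|$. For large $\Theta$ we have $\cG(n,n)>0$ and $n(\nabla_s)>0$. By \eqref{flux}, the outward flux there is nonnegative.

Let $E(\ts)$ be $1$ plus the sum over $I$ of $\int e\,dzdy$ on the slice. By \eqref{conj} and \eqref{coerc},
\[
\mu|{\rm div}\,\mathcal J|\ls\mu^{-1/2}|\cG^{\alpha\beta}\p^2_{\alpha\beta}\psi|\,e^{1/2}+(S^{-1}+a/\mu)\,e .
\]
The divergence theorem and \eqref{comm} give
\[
E(\ts)\le E(\ts_0)+\int_{\ts_0}^{\ts}\Big(\frac{A_0a}{\mu_*}+\frac{C_N}{S\mu_*^{1/2}}\Big)E\,d\ts',
\]
where $A_0$ is independent of $N$. By Lemma \ref{lem:init} and \eqref{coerc}, $E(\ts_0)\ls\mu_*(\ts_0)^{-2}$. Gronwall's inequality and \eqref{ints} yield $E\ls\mu_*^{-2-A_0/c_0}$. Finally, Sobolev's inequality on the slice gives $M_{N-2}\ls E^{1/2}$.
\end{proof}

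\begin{lemma}\label{lem:close}
Take $N=4p+8$. Then $M_k\le K_k+O(\ve^{3/2})$ for $k\le N/2+1$.
\end{lemma}
\begin{proof}
The components of $\p W$ satisfy
\[
\p_\eta W_\xi=\p_\xi W_\eta=\frac{\cF}{4S},\qquad(\p_\xi+\p_\eta)W_j=\frac1S(S\p_j)(W_\xi+W_\eta).
\]
The backward integral curves of $\p_\eta$, $\p_\xi$ and $\p_\xi+\p_\eta$ stay in $\cD(T)$ until they reach the initial slice. Apply $\cZ^J$ and integrate along them. Using \eqref{boot2}, we get
\[
M_k(\ts)\le K_k+\frac CS\int_{\ts_0}^{\ts}(1+M_{k+1})\,d\ts',\qquad k\le N-3 .
\]
Suppose that $M_{k+1}\ls\mu_*^{-j/2}$ with $j\ge1$. Since $\mu_*$ decreases, \eqref{ints} gives
\[
M_k\le K_k+C\ve^{3/2}\mu_*^{-(j-1)/2}.
\]
Start from Lemma \ref{lem:top} and apply this $2p$ times. We obtain the claim for $k=N-2-2p\ge N/2+1$. Applying it with $j=1$ then gives the claim for all smaller $k$.
\end{proof}

\section{Proofs of the theorems}\label{sect7}

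\subsection{Proof of Theorem \ref{thm1}}

The region $\{s\le s_*\}$ contains all points of the support with $t\le s_*$. So $(A_1)$ follows from Corollary \ref{cor:almost}, after decreasing $c$ to account for the time translation.

For $(A_2)$, take $M\ge2C'$ so large that \eqref{boot} holds at $s_0$ with $\ve_1=M\ve$. Lemma \ref{lem:low} improves \eqref{boot}, so it holds for all $s$ and the solution is global. The decay estimates follow from $[u]_1\ls\ve$ and $s\ge t^{1/2}$. \qed

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{proof}[Proof of $(B_1)$]
Lemma \ref{lem:stab} gives $T_\ve\ge s_2-s_0$. Apply \eqref{s2}, and let $\tau\to\infty$ if $\tau_*=\infty$.
\end{proof}

\begin{proof}[Proof of $(B_2)$]
Suppose that $T_\ve>C_*S$, as in Section \ref{sect6}. By Lemma \ref{lem:init}, \eqref{boot2} holds for $T$ near $\ts_0$. Lemmas \ref{lem:mu} and \ref{lem:close} improve its upper bounds.

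While \eqref{boot2} holds, the corresponding points $(t,x,y)$ stay in a compact set on which $u$ is smooth. Thus $U_{\xi\xi}$ is bounded there, and $\mu$ stays away from $0$. Moreover $\p\tilde\xi/\p\xi=1/\mu\ge\frac13$, so the implicit function theorem continues \eqref{contact}. Hence \eqref{boot2} holds for $T=\ts_0+\ve^3S$. But then Lemma \ref{lem:mu} gives
\[
0<\mu_*(T)\le C\ve^5-c_0\ve^4,
\]
which is false for small $\ve$. So $s_2-s_0\le T_\ve\le C_*s_2$, and \eqref{s2} gives the limit.
\end{proof}

\begin{proof}[Proof of $(B_3)$]
Since $\p_\theta^2\Psi_\pm$ has mean zero, $\Lambda=0$ if and only if $c_\pm\p_\theta^2\Psi_\pm\equiv0$ for both signs. This holds under the full null condition, and also for data independent of $y$.

Conversely, suppose that $\Lambda=0$ and that the full null condition fails. The multiples of the $\zeta_+(z)$ fill an open part of the null cone, and so do those of the $\zeta_-(z)$. By analyticity, each of $c_\pm$ is nonzero on a dense set. Hence $(\hat f_{1,n}\pm in\w z\hat f_{0,n})(\mp nz)=0$ for all $z$, all $n\ne0$ and both signs. Replacing $z$ by $-z$ in one of these equations gives $\hat f_{0,n}=\hat f_{1,n}=0$. So the data are independent of $y$.

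Among data with $\Lambda>0$, the condition $\max\Lambda_+\ne\max\Lambda_-$ is open and implies \eqref{generic}. It remains to show that it is dense. Suppose that $\max\Lambda_+=\max\Lambda_-=\Lambda>0$, and let the first maximum be attained at $(z_0,\theta_0)$. Take real Schwartz data $(g_0,g_1)$ containing only the modes $n=\pm1$, with $\hat g_{1,n}(k)=in\w k\hat g_{0,n}(k)$. For these data $\Psi_-=0$, and $g_0$ can be chosen so that $c_+\p_\theta^2\Psi_+(z_0,\theta_0)=1$. After a cutoff at large $|x|$, the latter quantity is at least $\frac34$, and $|c_-\p_\theta^2\Psi_-|\le\frac14$ everywhere. For every $\delta>0$, the data $f_j+\delta g_j$ then satisfy $\max\Lambda_+\ge\Lambda+\frac34\delta$ and $\max\Lambda_-\le\Lambda+\frac14\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The full null condition is sufficient by $(A_2)$. If it fails, $(B_3)$ provides data to which $(B_2)$ applies.
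\end{proof}

\end{document}
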